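# A Short Proof of the Lowerbounds for Bisimulation by Partition Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groote, Martens and de Vink proved that deciding bisimilarity by partition refinement takes $\Omega((m+n)\log n)$ time on labelled transition systems with $n$ states and $m$ transitions. Their bound holds for deterministic systems with two actions, even with an oracle for end structures. We give a short, self-contained proof. The hard system is a rotation of the integers modulo $n$. Each refinement step is forced to make one new cut in a circle, and the irrationality of $\sqrt2$ keeps the cuts far apart. This gives the bound with a single action and for every sufficiently large $n$. A second action leading to a sink disables the oracle. The $\Omega(n)$ bound for parallel algorithms follows from the same lemma.

## 1. Introduction

Bisimilarity [Mil80, Par81] on a labelled transition system (LTS) is usually computed by partition refinement, which splits blocks of states until the partition is stable. The algorithms of Hopcroft [Hop71] and of Paige and Tarjan [PT87] gain their efficiency by working only on the smaller parts of a split block. The latter runs in $O(m\log n)$ time for $n$ states and $m$ transitions.

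Can a cleverer choice of splits do better? Berkholz, Bonsma and Grohe [BBG17] showed that it cannot when inspected transitions are counted. Groote, Martens and de Vink [GMV21, GMV23] introduced a model that charges only for moving states to new blocks. Their main theorem is that partition refinement is $\Omega((m+n)\log n)$ in this model, already for deterministic LTSs with two actions. They also show that the bound survives an oracle modelled on the linear algorithm of Paige, Tarjan and Bonic for one action [PTB85].

Their proof begins with a family of LTSs on bit strings, having logarithmically many actions. A second family reduces the alphabet by means of long paths and tree gadgets. Projection arguments carry the bound from the first family to the second, and further projections deal with the oracle.

In this paper we prove the theorem directly. The states are the integers modulo $n$, placed on a circle, and the only action subtracts a constant $r$. The initial partition cuts the circle at $0$ and $r$. We make two observations.

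1. A partition refinement algorithm has no choice but to cut next at $2r$, then at $3r$, and so on.
2. For $r=\lfloor n\sqrt2\rfloor-n$, the cut at $tr$ costs at least $n/(8t)$, as long as $t\le\sqrt{n/8}$.

The harmonic series then gives the bound.

The closest earlier work is that of Castiglione, Restivo and Sciortino [CRS08, CRS09]. They showed that Hopcroft's algorithm has a unique execution on the cyclic automata of standard Sturmian words, and that it takes $\Omega(n\log n)$ time for Fibonacci words. When $n$ and $r$ are coprime, our rotations are these Sturmian automata in other coordinates, so the idea of using them is theirs. Our contribution is the proof. It applies to every algorithm in the model of [GMV23], uses no combinatorics on words, and relies on no cited result.

The paper is organised as follows. Section 2 recalls the model. Section 3 proves the sequential lowerbound, Section 4 adds the oracle, and Section 5 treats parallel algorithms. Section 6 compares the argument with the work on Sturmian words, and Section 7 concludes.

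## 2. Preliminaries

We use the definitions of [GMV23]. Since all our hard instances are deterministic, we state the definitions for that case only.

A *partition* of a finite set $S$ is a collection of disjoint non-empty *blocks* with union $S$. We write $s=_\pi s'$ if $s$ and $s'$ lie in the same block of $\pi$. A partition $\pi'$ *refines* $\pi$ if every block of $\pi'$ lies within a block of $\pi$. The refinement is *strict* if $\pi'\ne\pi$, in which case $\pi'$ has more blocks than $\pi$.

**Definition 2.1.** A *deterministic LTS* $L=(S,\mathcal A,\to,\pi_0)$ consists of a finite set of states $S$, a finite set of actions $\mathcal A$, a transition function $S\times\mathcal A\to S$, and an initial partition $\pi_0$ of $S$. The successor of $s$ under $a$ is written $L(s,a)$.

A partition $\pi$ is *stable* if $s=_\pi s'$ implies $L(s,a)=_\pi L(s',a)$ for all $a\in\mathcal A$. The *bisimilarity classes* are the blocks of the coarsest stable partition refining $\pi_0$.

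**Definition 2.2.** A strict refinement $\pi'$ of $\pi$ is *valid* if, for all states $s$ and $s'$,

$$s=_\pi s' \ \text{ and }\ L(s,a)=_\pi L(s',a)\text{ for all }a\in\mathcal A \quad\Longrightarrow\quad s=_{\pi'}s' .$$

A *valid refinement sequence* for $L$ is a sequence $\Pi=(\pi_0,\dots,\pi_\ell)$ in which each $\pi_i$ with $i\geq1$ is a valid refinement of $\pi_{i-1}$, and $\pi_\ell$ is stable.

A *partition refinement algorithm* is an algorithm each of whose runs produces a valid refinement sequence. When a block is split, a largest part may stay in place and the other states must be moved. The *refinement cost* of a step is therefore

$$\mathit{rc}(\pi,\pi')=\sum_{B\in\pi}\Bigl(|B|-\max_{B'\in\pi',\,B'\subseteq B}|B'|\Bigr).$$

The cost $\mathit{rc}(\Pi)$ of a sequence is the sum of the costs of its steps. The cost $\mathit{rc}(L)$ is the minimum of $\mathit{rc}(\Pi)$ over all valid refinement sequences for $L$. Sequential lowerbounds in this model are lowerbounds on $\mathit{rc}(L)$.

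A moved state lands in a block of at most half its former size, so $\mathit{rc}(L)\le n\log_2 n$ always holds. Hence a bound of $\Omega((m+n)\log n)$ on this cost, here as in [GMV23], concerns a family with $m=O(n)$.

## 3. $\mathcal R_n$ is $\Omega((m+n)\log n)$ for partition refinement

We first determine how an arbitrary rotation is refined. Then we choose a rotation for which this is expensive.

**Definition 3.1.** For integers $0<r<n$, the *rotation* $\mathcal R_{n,r}$ is the deterministic LTS with state set $\mathbb Z_n$, a single action $a$, transitions

$$x\xrightarrow{a}x-r \qquad (x\in\mathbb Z_n),$$

and initial partition $\pi_0=\{\{0,\dots,r-1\},\{r,\dots,n-1\}\}$. For $n\ge3$ we put $\mathcal R_n=\mathcal R_{n,r}$ with $r=\lfloor n\sqrt2\rfloor-n$.

Place the states $0,1,\dots,n-1$ on a circle, in this order. To *cut at* $c$ is to cut the circle between $c-1$ and $c$. For $t\ge1$, let

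$$C_t=\{0,r,2r,\dots,tr\}\subseteq\mathbb Z_n ,$$

and let $\varrho_t$ be the partition obtained by cutting at every element of $C_t$. Its blocks are the $|C_t|$ *arcs* $\{c,c+1,\dots,c'-1\}$, where $c$ and $c'$ are cyclically consecutive elements of $C_t$. In particular, $\varrho_1=\pi_0$. Since there are always at least two arcs, we have

$$x-1=_{\varrho_t}x\iff x\notin C_t. \tag{1}$$

**Example.** For $\mathcal R_{13}$ we have $r=5$, and the first partitions are as follows.

| $t$ | new cut | $\varrho_t$ | cost |
|---|---|---|---|
| 1 | | $\{0,1,2,3,4\},\ \{5,6,7,8,9,10,11,12\}$ | |
| 2 | 10 | $\{0,1,2,3,4\},\ \{5,6,7,8,9\},\ \{10,11,12\}$ | 3 |
| 3 | 2 | $\{0,1\},\ \{2,3,4\},\ \{5,6,7,8,9\},\ \{10,11,12\}$ | 2 |
| 4 | 7 | $\{0,1\},\ \{2,3,4\},\ \{5,6\},\ \{7,8,9\},\ \{10,11,12\}$ | 2 |

The first lemma says that these steps are forced.

**Lemma 3.2.** *Let $T\ge1$ and suppose that $0,r,\dots,Tr$ are distinct in $\mathbb Z_n$. Then every valid refinement sequence for $\mathcal R_{n,r}$ begins with $\varrho_1,\dots,\varrho_T$.*

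*Proof.* The sequence begins with $\pi_0=\varrho_1$. Suppose it has reached $\varrho_t$, with $t<T$.

The state $c=(t+1)r$ is not in $C_t$, whereas $c-r$ is. By (1), the states $c-1$ and $c$ share a block of $\varrho_t$, but their successors $c-r-1$ and $c-r$ do not. So $\varrho_t$ is not stable, and the sequence continues with a valid refinement $\pi'$.

Let $x\notin C_{t+1}$. Then neither $x$ nor $x-r$ is in $C_t$. By (1), the states $x-1$ and $x$ share a block of $\varrho_t$, and so do their successors. Validity gives $x-1=_{\pi'}x$. Hence every arc of $\varrho_{t+1}$ lies within a block of $\pi'$.

Thus $\varrho_{t+1}$ refines $\pi'$, which strictly refines $\varrho_t$. As $\varrho_{t+1}$ has only one more block than $\varrho_t$, it follows that $\pi'=\varrho_{t+1}$. ∎

The second lemma keeps the cuts of $\mathcal R_n$ apart. It is the classical fact that $\sqrt2$ is badly approximable by rationals, with a rounding error added. For real $z$, let $\|z\|$ be the distance from $z$ to the nearest multiple of $n$.

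**Lemma 3.3.** *Let $r=\lfloor n\sqrt2\rfloor-n$. Every integer $j$ with $1\le j\le\sqrt{n/8}$ satisfies $\|jr\|\ge n/(8j)$.*

*Proof.* Let $q$ be the integer nearest to $j\sqrt2$. Then $0<j\sqrt2+q\le 2j\sqrt2+\frac12\le4j$, and $2j^2-q^2$ is a non-zero integer. Therefore

$$\|jn\sqrt2\|=n\,|j\sqrt2-q|=n\,\frac{|2j^2-q^2|}{j\sqrt2+q}\ge\frac n{4j}.$$

Modulo $n$, the number $jr$ equals $j\lfloor n\sqrt2\rfloor$, which differs from $jn\sqrt2$ by less than $j$. Since $j\le n/(8j)$, the claim follows. ∎

It remains to add up the costs.

**Theorem 3.4.** *For every $n\ge32$,*

$$\mathit{rc}(\mathcal R_n)\ge\frac n{16}\ln\frac n{32}.$$

*Consequently, deciding bisimilarity by partition refinement is $\Omega((m+n)\log n)$, even for deterministic LTSs with one action and two initial blocks.*

*Proof.* Put $T=\lfloor\sqrt{n/8}\rfloor$. By Lemma 3.3, the states $0,r,\dots,Tr$ are distinct. By Lemma 3.2, every valid refinement sequence begins with $\varrho_1,\dots,\varrho_T$.

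Let $2\le t\le T$. An arc of $\varrho_t$ runs from a cut $ir$ to a cut $i'r$, with $1\le|i'-i|\le t$. Its size is congruent to $(i'-i)r$ modulo $n$, and is therefore at least $\|(i'-i)r\|\ge n/(8t)$, by Lemma 3.3. The step from $\varrho_{t-1}$ to $\varrho_t$ splits one block into two such arcs, so it costs at least $n/(8t)$. Hence

$$\mathit{rc}(\mathcal R_n)\ \ge\ \sum_{t=2}^{T}\frac n{8t}\ \ge\ \frac n8\ln\frac{T+1}2\ \ge\ \frac n{16}\ln\frac n{32}.$$

Finally, $\mathcal R_n$ has $n$ states and $m=n$ transitions. ∎

## 4. $\mathcal R_n^\bot$ is $\Omega((m+n)\log n)$ for partition refinement with an oracle

The algorithm of [PTB85] decides bisimilarity for deterministic one-action LTSs in linear time, by treating their cycles with string matching. To account for this technique, [GMV23] allows the following preprocessing free of charge.

**Definition 4.1.** An *end structure* of $L$ is a minimal non-empty set of states that is closed under all transitions. The *end structure partition* of $L$ consists of the bisimilarity classes that meet an end structure, together with the non-empty remainders of the blocks of $\pi_0$ after these classes are removed. A partition refinement algorithm *with an end structure oracle* produces a valid refinement sequence that starts from this partition instead of $\pi_0$.

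With a second action, the oracle can be made useless.

**Definition 4.2.** Let $L$ be a deterministic LTS with the single action $a$ and initial partition $\pi_0$. The LTS $L^\bot$ extends $L$ with a new state $\bot$ and a new action $b$. The state $\bot$ has an $a$-loop, and every state, including $\bot$, has a $b$-transition to $\bot$. The initial partition is $\pi_0\cup\{\{\bot\}\}$.

**Lemma 4.3.** *For $L$ as in Definition 4.2, the following hold.*

*(a) The end structure partition of $L^\bot$ is its initial partition.*

*(b) $\mathit{rc}(L^\bot)=\mathit{rc}(L)$.*

*Proof.* (a) The set $\{\bot\}$ is closed under transitions, and every non-empty closed set contains $\bot$. So $\{\bot\}$ is the only end structure. It is already a block of the initial partition, and hence a bisimilarity class.

(b) The refinements of the initial partition of $L^\bot$ are the partitions $\pi\cup\{\{\bot\}\}$ with $\pi$ refining $\pi_0$. All states have the same $b$-successor, so $b$ plays no part in stability or validity. The block $\{\bot\}$ is never split and costs nothing. Adding this block is therefore a cost-preserving bijection from the valid refinement sequences for $L$ to those for $L^\bot$. ∎

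**Theorem 4.4.** *Deciding bisimilarity by partition refinement is $\Omega((m+n)\log n)$ for deterministic LTSs with two actions, with or without an end structure oracle.*

*Proof.* For $n\ge33$, the LTS $\mathcal R_{n-1}^\bot$ has $n$ states and $m=2n$ transitions. By Lemma 4.3(a), the oracle leaves its initial partition unchanged. By Lemma 4.3(b) and Theorem 3.4, every valid refinement sequence costs at least $\frac{n-1}{16}\ln\frac{n-1}{32}$. ∎

**Remark 4.5.** The bound does not depend on the presence of a long cycle with a single label. In $\mathcal R_n^\bot$, exchange $a$ and $b$ on the transitions leaving the initial block $\{r,\dots,n-1\}$. Two states in a common block are affected alike, so Lemma 4.3 still applies. Among the states $0,\dots,n-1$, every $a$-transition now leads to a larger number and every $b$-transition to a smaller one. So neither action alone has a cycle, apart from the loop at $\bot$.

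## 5. Rotations are $\Omega(n)$ for parallel partition refinement

A parallel algorithm is charged one unit of time per refinement step [GMV23]. The *parallel refinement cost* $\mathit{prc}(L)$ is thus the least number of steps in a valid refinement sequence for $L$. The original proof of the parallel bound, which uses a chain of states, is already short. In our setting the bound is a special case of Lemma 3.2.

**Theorem 5.1.** *For every $n\ge2$, we have $\mathit{prc}(\mathcal R_{n,1})=n-2$. Consequently, parallel partition refinement takes $\Omega(n)$ time, even for deterministic LTSs with one action.*

*Proof.* Apply Lemma 3.2 with $r=1$ and $T=n-1$. Every valid refinement sequence begins with $\varrho_1,\dots,\varrho_{n-1}$. It ends there, because $\varrho_{n-1}$ consists of singletons. ∎

## 6. Sturmian words

If $n$ and $r$ are coprime, the transitions of $\mathcal R_{n,r}$ form a single cycle. Reading off the initial blocks along this cycle gives a circular standard Sturmian word. Consecutive Fibonacci numbers $r$ and $n$ give the Fibonacci words. The correspondence between the factors of such words and arcs of a circle is classical; see [Lot02, Chapter 2].

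Lemma 3.2 is the counterpart, for valid refinement sequences, of the uniqueness of Hopcroft's execution proved in [CRS08, CRS09]. Automata on which refinement can create only one new block at a time are studied under the name *slow automata* in [BBCF10]. Martens and Wijs [MW24] use Fibonacci automata as benchmarks, noting that they force linearly many iterations on any partition refinement algorithm. In view of this work, a one-action bound such as Theorem 3.4 was to be expected.

The difference lies in how the bound is obtained. The analysis in [CRS08, CRS09] follows the whole execution through the combinatorics of circular factors. Berstel, Boasson and Carton [BBC08, BBC09] extend it to other standard words, using generating series and continuant polynomials.

We avoid this machinery in two ways. First, numbering the states by their position on the circle, rather than along the cycle of transitions, turns blocks into arcs. Uniqueness then follows from comparing neighbouring states. Second, we estimate only the first $\sqrt{n/8}$ steps, which already contribute a constant fraction of the harmonic sum. For these steps a rounded multiple of $\sqrt2$ is accurate enough. No recurrence has to be solved, and $n$ need not have a special form or be coprime to $r$.

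## 7. Conclusion

The $\Omega((m+n)\log n)$ lowerbound of [GMV23] follows from two facts about rotations: the cuts are forced, and they are far apart. One action suffices for the bound itself, and two suffice in the presence of the end structure oracle. The first fact alone gives the parallel bound.

Like the original theorem, these results concern partition refinement only. Indeed, the algorithm of [PTB85] handles $\mathcal R_n$ in linear time. They do not decide whether some other technique can compute bisimilarity faster on general LTSs.

## References

[BBC08] J. Berstel, L. Boasson, and O. Carton. Hopcroft's automaton minimization algorithm and Sturmian words. In *Fifth Colloquium on Mathematics and Computer Science*, DMTCS Proceedings AI, pages 351–362, 2008.

[BBC09] J. Berstel, L. Boasson, and O. Carton. Continuant polynomials and worst-case behavior of Hopcroft's minimization algorithm. *Theoretical Computer Science*, 410:2811–2822, 2009.

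[BBCF10] J. Berstel, L. Boasson, O. Carton, and I. Fagnot. Minimization of automata. arXiv:1010.5318, 2010.

[BBG17] C. Berkholz, P. Bonsma, and M. Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. *Theory of Computing Systems*, 60(4):581–614, 2017.

[CRS08] G. Castiglione, A. Restivo, and M. Sciortino. Hopcroft's algorithm and cyclic automata. In *Proc. LATA 2008*, LNCS 5196, pages 172–183. Springer, 2008.

[CRS09] G. Castiglione, A. Restivo, and M. Sciortino. Circular Sturmian words and Hopcroft's algorithm. *Theoretical Computer Science*, 410:4372–4381, 2009.

[GMV21] J.F. Groote, J. Martens, and E.P. de Vink. Bisimulation by partitioning is $\Omega((m+n)\log n)$. In *Proc. CONCUR 2021*, LIPIcs 203, pages 31:1–31:16, 2021.

[GMV23] J.F. Groote, J. Martens, and E.P. de Vink. Lowerbounds for bisimulation by partition refinement. *Logical Methods in Computer Science*, 19(2):10:1–10:26, 2023. arXiv:2203.07158.

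[Hop71] J. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In *Theory of Machines and Computations*, pages 189–196. Academic Press, 1971.

[Lot02] M. Lothaire. *Algebraic Combinatorics on Words*. Cambridge University Press, 2002.

[Mil80] R. Milner. *A Calculus of Communicating Systems*. LNCS 92. Springer, 1980.

[MW24] J. Martens and A. Wijs. An evaluation of massively parallel algorithms for DFA minimization. In *Proc. GandALF 2024*. arXiv:2410.22764.

[Par81] D.M.R. Park. Concurrency and automata on infinite sequences. In *Proc. 5th GI-Conference on Theoretical Computer Science*, LNCS 104, pages 167–183. Springer, 1981.

[PT87] R. Paige and R.E. Tarjan. Three partition refinement algorithms. *SIAM Journal on Computing*, 16(6):973–989, 1987.

[PTB85] R. Paige, R.E. Tarjan, and R. Bonic. A linear time solution to the single function coarsest partition problem. *Theoretical Computer Science*, 40:67–84, 1985.
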